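\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\res}{\mathord{\upharpoonright}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Weak $P$-Points in the Uniform Ultrafilters\\ on a Singular Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Baker and Kunen \cite{BK} proved that for regular $\kappa$, some uniform ultrafilter on $\kappa$ is not a limit of $\kappa$ other uniform ultrafilters. We prove in $ZFC$ that this also holds for every singular $\kappa$. More generally, every nonempty compact extremally disconnected space of weight at most $2^\kappa$ embeds in the uniform ultrafilters on $\kappa$ as a weak $P_{\kappa^+}$-set. The proof combines covering problems, one of them for the pattern of partial functions studied by Ulrich \cite{Ulrich}, with a tree obtained from pcf theory.
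\end{abstract}

\section{Introduction}

In \cite{KunenWeakP}, Kunen proved in $ZFC$ that some nonprincipal ultrafilter on $\omega$ is not a limit of countably many other nonprincipal ultrafilters. In \cite{BK}, Baker and Kunen extended this theorem to all regular cardinals. In this paper we settle the remaining case, that of singular cardinals.

We start with the relevant definitions.

\begin{definition}
Suppose $K$ is an infinite set. An ultrafilter on $K$ is uniform if all of its members have cardinality $|K|$. Let $u(K)$ be the space of uniform ultrafilters on $K$, a closed subspace of $\beta K$.

Suppose $X$ is a topological space and $\lambda$ is a cardinal. A closed set $C \subseteq X$ is a weak $P_\lambda$-set if $C \cap \overline{Y} = \emptyset$ for all $Y \subseteq X \setminus C$ with $|Y| < \lambda$. A point $x$ is a weak $P_\lambda$-point if $\{x\}$ is a weak $P_\lambda$-set.
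\end{definition}

\begin{theorem}[Baker and Kunen \cite{BK}]\label{BKTheorem}
Suppose $\kappa$ is regular. Then $u(\kappa)$ has a weak $P_{\kappa^+}$-point, which can be taken to be a $\kappa^+$-good ultrafilter.
\end{theorem}

This leaves the following open.

\vspace{2 mm}

\noindent \textbf{Question.} Suppose $\kappa$ is singular. Does $u(\kappa)$ have a weak $P_{\kappa^+}$-point?

\vspace{2 mm}

The best previous result we know of falls one cardinal short. Every infinite $\kappa$ carries a uniform $\kappa^+$-good ultrafilter, by Keisler \cite{Keisler} under $GCH$ and Kunen \cite{KunenGood} in $ZFC$, and such an ultrafilter is a weak $P_\kappa$-point (see Lemma~\ref{SmallSets}). We answer the question with no assumption on the cofinality of $\kappa$ or on cardinal arithmetic.

\begin{theorem}\label{MainPoint}
Suppose $\kappa$ is singular. Then $u(\kappa)$ has a weak $P_{\kappa^+}$-point, which can be taken to be a $\kappa^+$-good ultrafilter.
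\end{theorem}

Thus $u(\kappa)$ has a weak $P_{\kappa^+}$-point for every infinite $\kappa$. The subscript cannot be raised in $ZFC$: if $2^\kappa = \kappa^+$, then $u(\kappa)$ has weight at most $\kappa^+$ and no isolated points, so each point is a limit of $\kappa^+$ others.

We obtain Theorem~\ref{MainPoint} from the one-point case of an embedding theorem. Its analogue for $\kappa = \omega$ is due to Simon \cite{Simon}.

\begin{theorem}\label{MainSet}
Suppose $\kappa$ is singular, and $\mathcal{B}$ is a complete Boolean algebra with $2 \leq |\mathcal{B}| \leq 2^\kappa$. Then there is a $\kappa^+$-good filter $\mathcal{D}$ on $\kappa$ such that:
\begin{itemize}
\item[(A)] $\mathcal{P}(\kappa)/\mathcal{D} \cong \mathcal{B}$;
\item[(B)] The ultrafilters extending $\mathcal{D}$ are uniform, and form a weak $P_{\kappa^+}$-set in $u(\kappa)$.
\end{itemize}
Hence, by Stone duality, every nonempty compact extremally disconnected space of weight at most $2^\kappa$ embeds in $u(\kappa)$ as a weak $P_{\kappa^+}$-set.
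\end{theorem}

The language of the proof comes from Ulrich's work on Keisler's order \cite{Ulrich}. There, saturation is measured by patterns: given an external set whose finite subsets belong to a pattern, one asks whether it is covered by an internal member of the pattern. Ulrich shows that if $\mathcal{B}$ is complete and has the $\lambda$-c.c., then every nonprincipal ultrafilter on $\mathcal{B}$ fails such a covering problem of size at most $\lambda$, for the pattern $\Delta(TP_2)$ of partial functions. The reason is that the chain condition forces two arguments of the function to collide.

Now if $\mathcal{U}$ is a limit of a set $Y$ of $\kappa$ other ultrafilters, then $\mathcal{U}$ is pulled back from a nonprincipal ultrafilter on $\mathcal{P}(Y)$, an algebra with the $\kappa^+$-c.c. Our proof resembles Ulrich's in that we make $\mathcal{U}$ solve covering problems which are too large for $\mathcal{P}(Y)$. The problem used in \cite{Ulrich} is built from the given algebra and ultrafilter. We cannot afford this, since there are $2^{2^\kappa}$ sets $Y$ and our construction has only $2^\kappa$ steps. Instead we fix in advance a tree with at most $\kappa$ nodes and more than $\kappa$ branches, and we let each point of the index set see one level of the tree. If a member of $Y$ concentrates on a bounded set of levels, then many branches collide there, and we use $\Delta(TP_2)$. Otherwise it sees where any two branches split, and we use a pattern of cliques.

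In Section~\ref{Prelim} we fix notation and quote the results of Shelah and Todor\v{c}evi\'{c} that we need. In Section~\ref{SmallSec} we deal with sets of fewer than $\kappa$ points, and in Section~\ref{TreeSec} we build the tree. In Section~\ref{PatternSec} we introduce the two covering problems, and show that a good filter which solves them gives a weak $P_{\kappa^+}$-set. In Section~\ref{ConstructionSec} we construct such a filter.

\section{Preliminaries}\label{Prelim}

\subsection{Filters and Patterns}

All filters are proper. We use the terminology of patterns and distributions from \cite{Ulrich}, specialized to power set algebras.

\begin{definition}
A pattern on a set $\Omega$ is a nonempty family $\Delta$ of finite subsets of $\Omega$ which is closed downward under inclusion.

Suppose $K$ and $I$ are sets. An $I$-distribution on $K$ is a map $\mathbf{A}: [I]^{<\aleph_0} \to \mathcal{P}(K)$ such that $\mathbf{A}(\emptyset) = K$, and $\mathbf{A}(s) \supseteq \mathbf{A}(s')$ whenever $s \subseteq s'$. It is in the filter $\mathcal{D}$ if all of its values are.

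A filter $\mathcal{D}$ on $K$ is $\lambda^+$-good if for every $\lambda$-distribution $\mathbf{A}$ in $\mathcal{D}$, there are $V_\alpha \in \mathcal{D}$ for $\alpha < \lambda$, such that $\bigcap_{\alpha \in s} V_\alpha \subseteq \mathbf{A}(s)$ for all nonempty $s \in [\lambda]^{<\aleph_0}$.
\end{definition}

\begin{definition}
Suppose $Y$ is a set of ultrafilters on $K$. Say that $B \subseteq K$ avoids $Y$ if $B \notin p$ for all $p \in Y$.
\end{definition}

If some member of the filter $\mathcal{D}$ avoids $Y$, then no ultrafilter extending $\mathcal{D}$ is in $\overline{Y}$. Also, if $B$ avoids $Y$ and $B'$ avoids $Y'$, then $B \cap B'$ avoids $Y \cup Y'$.

\subsection{Set-Theoretic Preliminaries}

We order products of cardinals pointwise, and $\cf(\prod_{i < \delta} \lambda_i)$ denotes the least size of a cofinal subset. The following is due to Shelah \cite[Chapter II, Section 3]{ShelahCA}; see also Sections 4 and 5 of \cite{AM}.

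\begin{theorem}\label{PCF}
Suppose $\delta > 0$, and $(\lambda_i: i < \delta)$ is a strictly increasing sequence of regular cardinals with $\lambda_0 > (|\delta| + \aleph_0)^+$. Then:
\begin{itemize}
\item[(A)] $\cf(\prod_{i < \delta} \lambda_i) = \max \pcf \{\lambda_i: i < \delta\}$. In particular, this cardinal is regular.
\item[(B)] There is a cofinal $F \subseteq \prod_{i < \delta} \lambda_i$ such that $|\{f \res i: f \in F\}| \leq \cf(\prod_{k < i} \lambda_k)$ for all $i < \delta$.
\end{itemize}
\end{theorem}

\begin{remark}
Clause (B) is the usual count of characteristic functions. In the terminology of \cite{AM}, take $F$ to consist of the functions $i \mapsto \sup(M \cap \lambda_i)$, where $M$ ranges over the $(|\delta| + \aleph_0)^+$-presentable models containing $(\lambda_i: i < \delta)$. For $0 < i < \delta$, the restriction of such a function to $i$ is the pointwise maximum of finitely many members of a family which has size $\max \pcf \{\lambda_k: k < i\}$ and does not depend on $M$.
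\end{remark}

The next theorem is due to Todor\v{c}evi\'{c} \cite{Todorcevic}.

\begin{theorem}\label{SquareBracket}
Suppose $\lambda$ is the successor of a regular cardinal, and $0 < \theta \leq \lambda$. Then there is $d: [\lambda]^2 \to \theta$ which maps $[Z]^2$ onto $\theta$ for every $Z \subseteq \lambda$ of cardinality $\lambda$.
\end{theorem}

\section{Goodness and Small Sets}\label{SmallSec}

The following lemma is known; see \cite{BK} for the relation between multiplicative refinements and weak $P_\lambda$-points. We give a proof, since we need it for filters.

\begin{lemma}\label{SmallSets}
Suppose $\lambda$ is infinite and $\mathcal{D}$ is a $\lambda^+$-good filter on $K$. Suppose $Y$ is a set of fewer than $\lambda$ ultrafilters on $K$, none of which extends $\mathcal{D}$. Then some member of $\mathcal{D}$ avoids $Y$.
\end{lemma}
\begin{proof}
We induct on $\mu = |Y|$. The finite case is clear, so suppose $\mu$ is infinite and write $Y = \{p_i: i < \mu\}$. By the inductive hypothesis, for each $j < \mu$ there is $B_j \in \mathcal{D}$ avoiding $\{p_i: i \leq j\}$. For each $\beta < \mu^+$ fix an injection $e_\beta: \beta \to \mu$. Since $\mu^+ \leq \lambda$, we can apply goodness to
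\[ \mathbf{A}(s) = \bigcap \{B_{e_\beta(\alpha)}: \alpha < \beta \mbox{ are in } s \cap \mu^+\}. \]
We get $V_\alpha \in \mathcal{D}$ such that $V_\alpha \cap V_\beta \subseteq B_{e_\beta(\alpha)}$ for all $\alpha < \beta < \mu^+$.

Let $Z_i = \{\alpha < \mu^+: V_\alpha \in p_i\}$. We claim that $|Z_i| \leq \mu$. If not, choose $\beta \in Z_i$ with $|Z_i \cap \beta| = \mu$. As $e_\beta$ is injective, there is $\alpha \in Z_i \cap \beta$ with $j := e_\beta(\alpha) \geq i$. But then $B_j \in p_i$, contrary to the choice of $B_j$.

So there is some $\alpha < \mu^+$ outside $\bigcup_{i < \mu} Z_i$, and $V_\alpha$ avoids $Y$.
\end{proof}

\section{A Tree with Many Branches}\label{TreeSec}

\noindent \textbf{Convention.} For the rest of the paper, $\kappa$ is a singular cardinal and $\theta = \cf(\kappa)$. We fix a strictly increasing sequence of cardinals $(\kappa_j: j < \theta)$ which is cofinal in $\kappa$, with $\kappa_0 \geq \theta$.

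\vspace{2 mm}

The tree we use may have height less than $\theta$. Allowing this is what frees us from assumptions on cardinal arithmetic.

\begin{lemma}\label{TreeLemma}
There are a limit ordinal $\delta \leq \theta$, cardinals $(\lambda_i: i < \delta)$ and a set $F \subseteq \prod_{i < \delta} \lambda_i$ such that:
\begin{itemize}
\item[(A)] Each $\lambda_i$ is the successor of a regular cardinal, and $\theta < \lambda_i < \kappa$;
\item[(B)] $F$ is cofinal in $\prod_{i < \delta} \lambda_i$, and $\cf(\prod_{i < \delta} \lambda_i) > \kappa$;
\item[(C)] For each $i < \delta$, the set $N_i := \{f \res i: f \in F\}$ has cardinality less than $\lambda_i$.
\end{itemize}
\end{lemma}
\begin{proof}
We define $\lambda_i$ by recursion. Given $(\lambda_k: k < i)$, let $\mu_i = \cf(\prod_{k < i} \lambda_k)$; so $\mu_0 = 1$, and $\mu_i \geq \lambda_k$ for all $k < i$. If $i < \theta$ and $\mu_i < \kappa$, put $\lambda_i = (\mu_i + \kappa_i)^{++}$. Otherwise stop, and put $\delta = i$.

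The resulting sequence is strictly increasing and satisfies (A). Also $\delta > 0$ and $\lambda_0 > \theta^+$, so Theorem~\ref{PCF} applies. If $\delta < \theta$ then $\mu_\delta \geq \kappa$ because we stopped, and if $\delta = \theta$ then $\mu_\delta \geq \sup_{i < \theta} \lambda_i = \kappa$. Since $\mu_\delta$ is regular and $\kappa$ is singular, in both cases $\mu_\delta > \kappa$. For $i < \delta$ we have $\mu_{i+1} \leq \mu_i \cdot \lambda_i < \kappa$, so $\delta$ is a limit ordinal.

Finally, let $F$ be given by Theorem~\ref{PCF}(B). Then $|N_i| \leq \mu_i < \lambda_i$ for all $i < \delta$.
\end{proof}

We also need the standard family of eventually different functions.

\begin{lemma}\label{ADLemma}
There are $g_\alpha \in \prod_{j < \theta} \kappa_j^+$ for $\alpha < \kappa^+$, such that whenever $\alpha \neq \beta$, the set $\{j: g_\alpha(j) = g_\beta(j)\}$ is bounded in $\theta$.
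\end{lemma}
\begin{proof}
Given $(g_\beta: \beta < \alpha)$, fix an injection $e: \alpha \to \kappa$. For each $j < \theta$, choose $g_\alpha(j) \in \kappa_j^+ \setminus \{g_\beta(j): \beta < \alpha, \ e(\beta) < \kappa_j\}$.
\end{proof}

\noindent \textbf{Convention.} Fix $\delta$, $\lambda_i$, $F$, $N_i$ and $g_\alpha$ as in these two lemmas. Since $|F| > \kappa$, we can also fix distinct $f_\alpha \in F$ for $\alpha < \kappa^+$. For each $k < \delta$ fix $d_k: [\lambda_k]^2 \to \theta$ as in Theorem~\ref{SquareBracket}.

\vspace{2 mm}

We combine the colorings $d_k$ by looking at first differences. This way of lifting colorings to a product goes back to Shelah and Todor\v{c}evi\'{c}; see \cite[Chapter II]{ShelahCA}.

\begin{definition}
Suppose $u \neq v$ both belong to $F$, or both belong to the same $N_i$. Let $k$ be least with $u(k) \neq v(k)$, and put $c(u, v) = d_k(\{u(k), v(k)\}) < \theta$.
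\end{definition}

Note that if $f, f' \in F$ and $f \res i \neq f' \res i$, then $c(f \res i, f' \res i) = c(f, f')$.

\section{Two Covering Problems}\label{PatternSec}

We replace $\kappa$ by a more convenient index set $K$ of the same size. The last two coordinates of its points will not be used until Section~\ref{ConstructionSec}.

\begin{definition}
For $i < \delta$ and $j < \theta$, let $\Omega_{i, j} = \kappa_j \cup N_i \cup (N_i \times \kappa_j^+)$. Let $K$ be the set of all quadruples $t = (i, j, a, h)$ such that
\[ i < \delta, \quad j < \theta, \quad \lambda_i \leq \kappa_j, \quad a \in [\kappa_j]^{<\aleph_0}, \quad h: \mathcal{P}(a) \to [\Omega_{i, j}]^{<\aleph_0}. \]
For such $t$, write $i_t = i$, $j_t = j$ and $\Omega_t = \Omega_{i, j}$. For $i < \delta$, let $T_i = \{t \in K: i_t > i\}$. Say that a subset of $K$ is small if it has cardinality less than $\kappa$.
\end{definition}

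If $\lambda_i \leq \kappa_j$ then $|\Omega_{i, j}| \leq \kappa_j^+$. So for each $j < \theta$, the set $\{t \in K: j_t \leq j\}$ has cardinality at most $\kappa_j^+$, and thus is small. It follows that $|K| \leq \kappa$, and by varying $a$ we see that $|K| = \kappa$.

\begin{definition}
A thread is a function $x$ on $K$ such that $x(t) \in \Omega_t$ for all $t$, and $x(t)$ depends only on $(i_t, j_t)$.

A covering problem $P$ consists of a pattern $\Delta_t$ on $\Omega_t$ for each $t \in K$, together with a family of threads $(x_m: m \in I)$. Its distribution is the $I$-distribution
\[ \mathbf{A}_P(s) = \{t \in K: \{x_m(t): m \in s\} \in \Delta_t\}. \]
A filter $\mathcal{D}$ on $K$ solves $P$ if there are $X_t \in \Delta_t$ for $t \in K$, such that $\{t: x_m(t) \in X_t\} \in \mathcal{D}$ for every $m \in I$.
\end{definition}

When $\mathcal{D}$ is an ultrafilter, this says that in the ultrapower by $\mathcal{D}$, the external set $\{[x_m]: m \in I\}$ is contained in an internal member of the pattern $[t \mapsto \Delta_t]$. This is the condition behind the cardinal characteristics $\lambda_{\hat{V}}(\Delta)$ of \cite{Ulrich}. Restricting to threads will let us solve problems with $|I| > \kappa$.

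\begin{definition}
The function problem $P_{fn}$ is defined as follows. $\Delta_t$ is the set of finite partial functions from $N_{i_t}$ to $\kappa_{j_t}^+$. The threads are $x_\alpha(t) = (f_\alpha \res i_t, g_\alpha(j_t))$, for $\alpha < \kappa^+$.

Suppose $\overline{B} = (B_j: j < \theta)$ is a sequence of subsets of $K$. The clique problem $P_{cl}(\overline{B})$ is defined as follows. $\Delta_t$ is the set of finite $X \subseteq N_{i_t}$ such that $t \in B_{c(u, v)}$ for all distinct $u, v \in X$. The threads are $x_f(t) = f \res i_t$, for $f \in F$.
\end{definition}

\begin{lemma}\label{DistLemma}
Suppose $\mathcal{D}$ is a filter on $K$.
\begin{itemize}
\item[(A)] If every $T_i \in \mathcal{D}$, then the distribution of $P_{fn}$ is in $\mathcal{D}$.
\item[(B)] If every $B_j \in \mathcal{D}$, then the distribution of $P_{cl}(\overline{B})$ is in $\mathcal{D}$.
\end{itemize}
\end{lemma}
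\begin{proof}
(A): suppose $s \subseteq \kappa^+$ is finite. As $\delta$ is a limit ordinal, there is $i < \delta$ such that the restrictions $f_\alpha \res i$ for $\alpha \in s$ are distinct. Then $\{x_\alpha(t): \alpha \in s\}$ is a partial function for every $t \in T_i$.

(B): suppose $s \subseteq F$ is finite. Then $\{f \res i_t: f \in s\} \in \Delta_t$ whenever $t$ belongs to each of the finitely many sets $B_{c(f, f')}$, for distinct $f, f' \in s$.
\end{proof}

The proof of the next lemma resembles Ulrich's collision argument. It is the only place where we use that the members of $Y$ are uniform.

\begin{lemma}\label{FunctionLemma}
Suppose the filter $\mathcal{D}$ solves $P_{fn}$. Suppose $Y \subseteq u(K)$ has cardinality at most $\kappa$, and for each $p \in Y$ there is $i < \delta$ with $T_i \notin p$. Then some member of $\mathcal{D}$ avoids $Y$.
\end{lemma}
\begin{proof}
Let $(X_t: t \in K)$ be a solution, and write $V_\alpha = \{t: x_\alpha(t) \in X_t\} \in \mathcal{D}$. It suffices to show that each $p \in Y$ contains $V_\alpha$ for at most $\kappa$ many $\alpha < \kappa^+$.

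Suppose this fails for $p$, and choose $i$ with $K \setminus T_i \in p$. Since $|N_i| < \kappa$, there are $\alpha \neq \beta$ with $V_\alpha, V_\beta \in p$ and $f_\alpha \res i = f_\beta \res i$. Let $S = (V_\alpha \cap V_\beta) \setminus T_i$, so $S \in p$. If $t \in S$, then $i_t \leq i$, so the pairs $x_\alpha(t)$ and $x_\beta(t)$ have the same first coordinate. They both belong to the function $X_t$, and hence $g_\alpha(j_t) = g_\beta(j_t)$. Thus $\{j_t: t \in S\}$ is bounded in $\theta$, and $S$ is small. This contradicts the uniformity of $p$.
\end{proof}

\begin{lemma}\label{CliqueLemma}
Suppose the filter $\mathcal{D}$ solves $P_{cl}(\overline{B})$. Suppose $Y$ is a set of at most $\kappa$ ultrafilters on $K$, such that each $p \in Y$ contains every $T_i$, and for each $p \in Y$ there is $j < \theta$ with $B_j \notin p$. Then some member of $\mathcal{D}$ avoids $Y$.
\end{lemma}
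\begin{proof}
Let $(X_t: t \in K)$ be a solution, and for $f \in F$ write $W_f = \{t: f \res i_t \in X_t\} \in \mathcal{D}$. For $p \in Y$, let $Z_p = \{f \in F: W_f \in p\}$.

We claim that $|\{f(i): f \in Z_p\}| < \lambda_i$ for all $p \in Y$ and $i < \delta$. Suppose not. Since $\lambda_i$ is regular and $|N_i| < \lambda_i$, there is $u \in N_i$ such that
\[ \{f(i): f \in Z_p, \ f \res i = u\} \]
has cardinality $\lambda_i$. Choose $j$ with $B_j \notin p$. By the choice of $d_i$, there are $f, f' \in Z_p$ extending $u$, such that $f(i) \neq f'(i)$ and $d_i(\{f(i), f'(i)\}) = j$. If $t \in W_f \cap W_{f'} \cap T_i$, then $f \res i_t$ and $f' \res i_t$ are distinct members of $X_t$ with $c(f \res i_t, f' \res i_t) = j$, and so $t \in B_j$. But $W_f \cap W_{f'} \cap T_i \in p$, so $B_j \in p$. This contradiction proves the claim.

By the claim, each $Z_p$ has a pointwise upper bound $b_p \in \prod_{i < \delta} \lambda_i$. Since $|Y| \leq \kappa < \cf(\prod_{i < \delta} \lambda_i)$ and $F$ is cofinal, there is $f \in F$ with $f \not\leq b_p$ for all $p \in Y$. Then $f$ belongs to no $Z_p$, so $W_f$ avoids $Y$.
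\end{proof}

Combining the three avoidance lemmas, we get:

\begin{theorem}\label{AvoidTheorem}
Suppose $\mathcal{D}$ is a $\kappa^+$-good filter on $K$ which solves $P_{fn}$, and which solves $P_{cl}(\overline{B})$ for every $\theta$-sequence $\overline{B}$ from $\mathcal{D}$. Suppose $Y \subseteq u(K)$ has cardinality at most $\kappa$, and no member of $Y$ extends $\mathcal{D}$. Then some member of $\mathcal{D}$ avoids $Y$.
\end{theorem}
\begin{proof}
Let $Y'$ be the set of $p \in Y$ which contain every $T_i$. By Lemma~\ref{FunctionLemma}, some $V \in \mathcal{D}$ avoids $Y \setminus Y'$. Write $Y' = \bigcup_{j < \theta} Y_j$, where each $|Y_j| < \kappa$. By Lemma~\ref{SmallSets}, for each $j$ there is $B_j \in \mathcal{D}$ avoiding $Y_j$. By Lemma~\ref{CliqueLemma} applied to this sequence $\overline{B}$, some $W \in \mathcal{D}$ avoids $Y'$. Then $V \cap W$ avoids $Y$.
\end{proof}

\section{Constructing the Filter}\label{ConstructionSec}

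It remains to find a filter as in Theorem~\ref{AvoidTheorem} with a prescribed quotient. We use Kunen's method of independent families \cite{KunenGood}, which is surveyed in \cite{BK2}. Carrying a Boolean algebra through such a construction is also a known device; compare \cite{Simon} and the existence theorem of Malliaris and Shelah \cite{MS}. In our setting the independent functions must be able to follow threads, and not just take constant values.

\begin{definition}
For $r \subseteq \kappa$ and $t = (i, j, a, h) \in K$, let $H_r(t) = h(r \cap a) \in [\Omega_t]^{<\aleph_0}$.

Suppose $R \subseteq \mathcal{P}(\kappa)$. An $R$-box is a set of the form
\[ \{t \in K: H_{r_\ell}(t) = \varphi_\ell(t) \mbox{ for all } \ell < n\}, \]
where $n < \omega$, the $r_\ell$ are distinct members of $R$, and each $\varphi_\ell$ is a function on $K$ such that $\varphi_\ell(t) \in [\Omega_t]^{<\aleph_0}$ depends only on $(i_t, j_t)$. We allow $n = 0$, so $K$ is an $R$-box.
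\end{definition}

If $R$ and $R'$ are disjoint, then the intersection of an $R$-box and an $R'$-box is an $(R \cup R')$-box.

\begin{lemma}\label{BoxLemma}
Suppose $E$ is a $\mathcal{P}(\kappa)$-box and $i < \delta$. Then $|E \cap T_i| = \kappa$.
\end{lemma}
\begin{proof}
Say $E$ is given by $(r_\ell, \varphi_\ell: \ell < n)$. Choose a finite $a_0 \subseteq \kappa$ such that the sets $r_\ell \cap a_0$ are distinct. Suppose $j < \theta$ is large enough that $a_0 \subseteq \kappa_j$ and $\lambda_{i+1} \leq \kappa_j$. For each finite $a$ with $a_0 \subseteq a \subseteq \kappa_j$, the sets $r_\ell \cap a$ are distinct, so we can choose $h$ sending each $r_\ell \cap a$ to the value of $\varphi_\ell$ at $(i+1, j)$. Then $(i+1, j, a, h) \in E \cap T_i$. Thus $|E \cap T_i| \geq \kappa_j$ for all large $j$.
\end{proof}

Fix a complete Boolean algebra $\mathcal{B}$ with $2 \leq |\mathcal{B}| \leq 2^\kappa$. Partition $\mathcal{P}(\kappa)$ into two sets $Q$ and $R_0$, each of size $2^\kappa$. Let $\mathcal{A}$ be the subalgebra of $\mathcal{P}(K)$ generated by the sets $G_r = \{t: H_r(t) = \emptyset\}$, for $r \in Q$. The complement of $G_r$ contains $\{t: H_r(t) = \{0\}\}$. So by Lemma~\ref{BoxLemma}, the $G_r$ generate $\mathcal{A}$ freely, and every nonempty member of $\mathcal{A}$ contains a $Q$-box. Fix a surjective homomorphism $\pi: \mathcal{A} \to \mathcal{B}$.

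Let $\mathcal{D}_0$ be generated by the complements of small sets, the sets $T_i$ for $i < \delta$, and the sets $A \in \mathcal{A}$ with $\pi(A) = 1$. The proof of Lemma~\ref{StepLemma}(A) below shows in particular that $\mathcal{D}_0$ is proper.

\begin{definition}
A pair $(\mathcal{D}, R)$ is admissible if $\mathcal{D} \supseteq \mathcal{D}_0$ is a filter on $K$, and $R \subseteq R_0$, and
\[ D \cap A \cap E \neq \emptyset \]
for all $D \in \mathcal{D}$, all $A \in \mathcal{A}$ with $\pi(A) \neq 0$, and all $R$-boxes $E$. A finite extension of $(\mathcal{D}, R)$ is an admissible pair $(\mathcal{D}', R')$ such that $\mathcal{D}' \supseteq \mathcal{D}$, and $R' \subseteq R$, and $R \setminus R'$ is finite.
\end{definition}

\begin{lemma}\label{StepLemma} The following hold.
\begin{itemize}
\item[(A)] $(\mathcal{D}_0, R_0)$ is admissible.
\item[(B)] Suppose $(\mathcal{D}, R)$ is admissible and $Z \subseteq K$. Then there is a finite extension $(\mathcal{D}', R')$ such that either $Z \in \mathcal{D}'$, or else $K \setminus (A \cap Z) \in \mathcal{D}'$ for some $A \in \mathcal{A}$ with $\pi(A) \neq 0$.
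\item[(C)] Suppose $(\mathcal{D}, R)$ is admissible with $R \neq \emptyset$, and $P$ is a covering problem whose distribution is in $\mathcal{D}$. Then there is a finite extension $(\mathcal{D}', R')$ such that $\mathcal{D}'$ solves $P$.
\end{itemize}
\end{lemma}
\begin{proof}
(A): every $D \in \mathcal{D}_0$ contains a set $(T_i \cap A') \setminus S$, where $\pi(A') = 1$ and $S$ is small. Suppose $\pi(A) \neq 0$ and $E$ is an $R_0$-box. Then $A \cap A'$ is a nonempty member of $\mathcal{A}$, so it contains a $Q$-box $E'$. By Lemma~\ref{BoxLemma}, $E \cap E' \cap T_i$ is not contained in $S$. Hence $D \cap A \cap E \neq \emptyset$.

(B): suppose first that $D \cap Z \cap A \cap E \neq \emptyset$ for all $D, A, E$ as in the definition of admissibility. Then let $\mathcal{D}'$ be generated by $\mathcal{D} \cup \{Z\}$, and let $R' = R$. Otherwise, fix $D, A, E$ with $D \cap Z \cap A \cap E = \emptyset$. Let $\mathcal{D}'$ be generated by $\mathcal{D} \cup \{E\}$, and obtain $R'$ by removing from $R$ the finitely many $r_\ell$ used to define $E$. The intersection of $E$ with an $R'$-box is an $R$-box, so $(\mathcal{D}', R')$ is admissible. Also, $D \cap E \in \mathcal{D}'$ is disjoint from $A \cap Z$.

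(C): say $P$ consists of $(\Delta_t: t \in K)$ and $(x_m: m \in I)$. Pick $r \in R$ and let $R' = R \setminus \{r\}$. Put $X_t = H_r(t)$ if $H_r(t) \in \Delta_t$, and $X_t = \emptyset$ otherwise. Let $\mathcal{D}'$ be generated by $\mathcal{D}$ and the sets $V_m = \{t: x_m(t) \in X_t\}$, for $m \in I$. We only need to check admissibility.

Suppose $s \subseteq I$ is finite. Since the $x_m$ are threads,
\[ E_s := \{t: H_r(t) = \{x_m(t): m \in s\}\} \]
is an $\{r\}$-box. Moreover, $E_s \cap \mathbf{A}_P(s) \subseteq V_m$ for all $m \in s$. So if $D \in \mathcal{D}$, and $\pi(A) \neq 0$, and $E$ is an $R'$-box, then
\[ D \cap \bigcap_{m \in s} V_m \cap A \cap E \ \supseteq \ (D \cap \mathbf{A}_P(s)) \cap A \cap (E \cap E_s). \]
The right side is nonempty, because $(\mathcal{D}, R)$ is admissible.
\end{proof}

Goodness can also be arranged by solving covering problems.

\begin{lemma}\label{GoodLemma}
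For each $\kappa$-distribution $\mathbf{A}$ on $K$ there is a covering problem $P(\mathbf{A})$ such that, for every filter $\mathcal{D} \supseteq \mathcal{D}_0$:
\begin{itemize}
\item[(A)] If $\mathbf{A}$ is in $\mathcal{D}$, then so is the distribution of $P(\mathbf{A})$;
\item[(B)] If $\mathcal{D}$ solves $P(\mathbf{A})$, then there are $V_\alpha \in \mathcal{D}$ for $\alpha < \kappa$, with $\bigcap_{\alpha \in s} V_\alpha \subseteq \mathbf{A}(s)$ for all nonempty $s \in [\kappa]^{<\aleph_0}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Delta_t = \{s \in [\kappa_{j_t}]^{<\aleph_0}: t \in \mathbf{A}(s)\}$. For $\alpha < \kappa$, let $x_\alpha(t) = \alpha$ if $\alpha < \kappa_{j_t}$, and $x_\alpha(t) = 0$ otherwise. For each $\alpha$ we have $\alpha < \kappa_{j_t}$ outside a small set, which gives (A). For (B), let $(X_t: t \in K)$ be a solution. Then for the same reason, $V_\alpha := \{t: \alpha \in X_t\} \in \mathcal{D}$. If $t \in \bigcap_{\alpha \in s} V_\alpha$, then $s \subseteq X_t \in \Delta_t$, and so $t \in \mathbf{A}(s)$.
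\end{proof}

We can now finish.

\begin{proof}[Proof of Theorems~\ref{MainPoint} and \ref{MainSet}]
It suffices to find the filter on $K$. There are $2^\kappa$ subsets of $K$. There are also at most $2^\kappa$ covering problems of the forms $P_{fn}$, $P_{cl}(\overline{B})$ and $P(\mathbf{A})$, where $\overline{B}$ is a $\theta$-sequence of subsets of $K$ and $\mathbf{A}$ is a $\kappa$-distribution on $K$. List all of these sets and problems in a sequence of length $2^\kappa$, with each appearing cofinally often.

Starting from $(\mathcal{D}_0, R_0)$, we define admissible pairs $(\mathcal{D}_\xi, R_\xi)$ for $\xi < 2^\kappa$. At limit stages, take the union of the filters and the intersection of the sets $R_\xi$; this preserves admissibility. If the $\xi$-th entry of the list is a subset of $K$, obtain $(\mathcal{D}_{\xi+1}, R_{\xi+1})$ from Lemma~\ref{StepLemma}(B). If it is a problem whose distribution is in $\mathcal{D}_\xi$, use Lemma~\ref{StepLemma}(C). Otherwise make no change. At every stage $|R_0 \setminus R_\xi| \leq |\xi| + \aleph_0 < 2^\kappa$, so $R_\xi \neq \emptyset$ and the construction can continue. Let $\mathcal{D} = \bigcup_{\xi < 2^\kappa} \mathcal{D}_\xi$.

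Since $\cf(2^\kappa) > \kappa$, any family of at most $\kappa$ members of $\mathcal{D}$ is contained in some $\mathcal{D}_\xi$. So $\mathcal{D}$ is $\kappa^+$-good by Lemma~\ref{GoodLemma}. Similarly, by Lemma~\ref{DistLemma}, $\mathcal{D}$ solves $P_{fn}$, and it solves $P_{cl}(\overline{B})$ for every $\theta$-sequence $\overline{B}$ from $\mathcal{D}$. Every ultrafilter extending $\mathcal{D}_0$ is uniform. Thus Theorem~\ref{AvoidTheorem} gives clause (B) of Theorem~\ref{MainSet}.

For clause (A), consider the map $\pi(A) \mapsto A/\mathcal{D}$ from $\mathcal{B}$ to $\mathcal{P}(K)/\mathcal{D}$. It is a well-defined homomorphism because $\pi^{-1}(1) \subseteq \mathcal{D}$, and it is injective by admissibility. Identify $\mathcal{B}$ with its image. We check that $\mathcal{B}$ is dense. If $Z/\mathcal{D} \neq 0$, then $K \setminus Z \notin \mathcal{D}$. So when $K \setminus Z$ was treated, we found $A \in \mathcal{A}$ with $\pi(A) \neq 0$ and $A/\mathcal{D} \leq Z/\mathcal{D}$.

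Now suppose $z \in \mathcal{P}(K)/\mathcal{D}$, and let $b$ be the supremum in $\mathcal{B}$ of $\{a \in \mathcal{B}: a \leq z\}$. No nonzero element of $\mathcal{B}$ lies below $z \wedge \lnot b$ or below $b \wedge \lnot z$. So by density $z = b$. Hence $\mathcal{P}(K)/\mathcal{D} \cong \mathcal{B}$.

This proves Theorem~\ref{MainSet}. When $\mathcal{B} = \{0, 1\}$ the filter $\mathcal{D}$ is an ultrafilter, and we get Theorem~\ref{MainPoint}.
\end{proof}

We record two consequences.

\begin{corollary}
Suppose $\kappa$ is singular.
\begin{itemize}
\item[(A)] $u(\kappa)$ has $2^{2^\kappa}$ weak $P_{\kappa^+}$-points.
\item[(B)] For every infinite $\lambda \leq \kappa$, some point of $u(\kappa)$ is a limit of $\lambda$ other points of $u(\kappa)$, but not of fewer.
\end{itemize}
\end{corollary}
\begin{proof}
(A): there are $2^{2^\kappa}$ homomorphisms $\pi: \mathcal{A} \to \{0, 1\}$, and the ultrafilter $\mathcal{D}$ built from $\pi$ satisfies $\mathcal{D} \cap \mathcal{A} = \pi^{-1}(1)$.

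(B): by Theorem~\ref{MainSet}, we can identify $\beta \lambda$ with a weak $P_{\kappa^+}$-set in $u(\kappa)$. Let $\mathcal{U} \in \beta \lambda$ be a nonprincipal $\lambda^+$-good ultrafilter \cite{KunenGood}. It is a limit of the $\lambda$ principal ultrafilters on $\lambda$. Suppose $Y \subseteq u(\kappa) \setminus \{\mathcal{U}\}$ and $|Y| < \lambda$. Then $\mathcal{U}$ is not in the closure of $Y \setminus \beta \lambda$, since $\beta \lambda$ is a weak $P_{\kappa^+}$-set. It is not in the closure of $Y \cap \beta \lambda$ either, by Lemma~\ref{SmallSets}.
\end{proof}

\begin{remark}
Ulrich's theorem needs only a chain condition on the algebra. Likewise, Kunen's points in $u(\omega)$ are not limits of any c.c.c. subspace \cite{KunenWeakP}. In contrast, the proofs of Lemmas~\ref{SmallSets} and \ref{CliqueLemma} use a bound on the cardinality of $Y$, and we do not know whether a chain condition would suffice.
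\end{remark}

\noindent \textbf{Question.} Suppose $\kappa$ is singular. Is there $\mathcal{U} \in u(\kappa)$ which is not in the closure of any $\kappa^+$-c.c. subspace of $u(\kappa) \setminus \{\mathcal{U}\}$?

\end{document}
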